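\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Co}{\mathbb C}
\newcommand{\Gp}{\mathcal G}
\newcommand{\Cu}{\mathcal C}
\newcommand{\An}{\mathcal A}
\newcommand{\Mx}{\mathcal M}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bn}{\mathbf n}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bU}{\mathbf U}
\newcommand{\bF}{\mathbf F}
\newcommand{\eps}{\varepsilon}

\title{A short proof of wavenumber-explicit analytic regularity\\ for the heterogeneous Maxwell impedance problem}
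\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time-harmonic Maxwell equations with piecewise analytic, complex-valued tensor coefficients and an impedance condition on an analytic boundary. Melenk and W\"org\"otter showed that weak solutions with piecewise analytic data are piecewise analytic, with derivative bounds that are explicit in the wavenumber $k\in\Co\setminus\{0\}$. We give a short, self-contained proof of this theorem. It estimates only one derivative, namely the one that is largest relative to an explicit weight. Neither nested balls nor recursive inequalities occur, and no regularity theorem is quoted.
\end{abstract}

\section{Introduction}

Let $\Omega\subseteq\R^3$ be a bounded domain with analytic boundary $\Gamma$ and outer unit normal $\bn$. For $k\in\Co\setminus\{0\}$ we are interested in solutions $\bu:\Omega\to\Co^3$ of
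\begin{equation}\label{maxwell}
\begin{alignedat}{2}
\curl\mu^{-1}\curl\bu-k^2\eps\bu&=\bff&&\quad\text{in }\Omega,\\
(\mu^{-1}\curl\bu)\times\bn-ik\zeta\bu_T&=\bg&&\quad\text{on }\Gamma,
\end{alignedat}
\end{equation}
where $\bu_T:=\bn\times(\bu\times\bn)$. The tensor fields $\mu^{-1}$, $\eps$ and $\zeta$ are coercive and analytic, except that the first two may jump across disjoint analytic surfaces in $\Omega$.

The analysis of $hp$-finite element methods for \eqref{maxwell} requires bounds on all derivatives of $\bu$ that are explicit both in their order and in $k$. For constant scalar coefficients such bounds are found in \cite{NT,MS}. The heterogeneous case is due to Melenk and W\"org\"otter \cite{MW}, who apply it in \cite{MW3}. Related elliptic estimates in Gevrey classes are given in \cite[App.~C]{GMS}.

The proof in \cite{MW} starts from the shift theorems of \cite{MW1} and adapts the nested ball method of \cite{MN,CDN}. It introduces Sobolev--Morrey seminorms on balls, half-balls and discs, with a commutator estimate for each. It then derives and resolves recursions for interior, tangential and normal derivatives, with separate estimates for the boundary terms and the interface terms.

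\medskip

Our purpose is to prove the same result without this apparatus. There are three ingredients.

First, a change of unknowns turns the impedance condition and the transmission conditions into Dirichlet conditions for some components of a first-order system. Interior, interface and boundary points are then covered by one argument, and there are no boundary commutators.

Second, the only inequality needed from Maxwell's equations is an $H^1$-estimate for constant coefficients on half-spaces. It does not involve $k$, and we prove it directly. It also yields the smoothness of weak solutions, so that \cite{MW1} is not needed.

Third, we fix an integer $N\ge|k|$, divide the norms of the derivatives of order at most $N$ by explicit weights, and look at the largest quotient. A single absorption bounds it, and this replaces all recursions. Maximality also forces a purely tangential maximizer to have order $0$ or at least $N^{1/3}$. This observation supplies the required power of $k$ in front of the boundary data.

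\medskip

Several of the devices we use are known. From \cite{MW} we keep the joint treatment of $\bu$ and $k^{-1}\mu^{-1}\curl\bu$, the recovery of normal derivatives from curl and divergence, and the reading of the impedance condition as a div-curl system on $\Gamma$. Piecewise regularity by tangential differentiation goes back to Weber \cite{Weber}. Replacing nested sets by the powers of one cutoff function is an idea of Kato \cite{Kato}, developed for interior analyticity in \cite{Hashimoto,Blatt}. Giving normal derivatives a larger weight is classical \cite{MN,CDN}, and bounds of the form $(CN)^{|\alpha|}$ for $|\alpha|\le N$ are customary in analytic microlocal analysis \cite[Sec.~8.4]{Hormander}.

\medskip

The paper is arranged as follows. Section~\ref{sec:notation} fixes the notation and states the two results of \cite{MW}. Section~\ref{sec:model} contains the central estimate, for a model system on a cube or half-cube. Section~\ref{sec:half} proves the half-space inequality, and Section~\ref{sec:flat} uses it to bring \eqref{maxwell} into the model form. The theorems follow in Section~\ref{sec:proof}.

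\section{Notation and main results}\label{sec:notation}

We write $z\cdot w:=\sum_sz_sw_s$ and denote the unit vectors by $e_1,e_2,e_3$. The norm and scalar product of $L^2(D)$ are $\|\cdot\|_D$ and $(\cdot,\cdot)_D$, and $\|v\|_{H^\ell(D)}^2:=\sum_{|\alpha|\le\ell}\|\partial^\alpha v\|_D^2$. A tensor field $\nu$ is \emph{coercive} if there are constants $c>0$ and $\theta\in\Co$, $|\theta|=1$, such that $\operatorname{Re}(\theta\nu z\cdot\overline z)\ge c|z|^2$ at every point and for all $z\in\Co^3$. The inverse of a bounded coercive field is coercive, with $\overline\theta$ in place of $\theta$.

\begin{definition}
For an open set $D\subseteq\R^3$, the class $\An(D,\omega,M,k)$ consists of the smooth functions, vector fields or tensor fields $v$ on $D$ with
\[
\forall\ell\in\mathbb N_0:\quad\sum_{|\alpha|=\ell}\|\partial^\alpha v\|_D\le\omega M^\ell(\ell+|k|)^\ell .
\]
We write $\nu\in\An(D)$ if $\nu\in\An(D,\omega,M,0)$ for some $\omega$ and $M$.
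\end{definition}

If $D$ is a bounded Lipschitz domain, the Sobolev embedding theorem shows that the members of these classes extend analytically across every point of $\partial D$.

\begin{definition}
An \emph{analytic partition} $\Gp$ consists of a bounded Lipschitz domain $\Omega$ and disjoint Lipschitz subdomains $\Gp_1,\dots,\Gp_n$ whose closures cover $\overline\Omega$. We require $\partial\Gp_1\cup\dots\cup\partial\Gp_n$ to be the disjoint union of $\Gamma:=\partial\Omega$ and finitely many \emph{interfaces}, all of them compact analytic surfaces without boundary. We set $\Omega^\circ:=\Gp_1\cup\dots\cup\Gp_n$.
\end{definition}

Thus $H^\ell(\Omega^\circ)$ is the broken Sobolev space, and $\An(\Omega^\circ,\omega,M,k)$ is a class of piecewise analytic fields. As in \cite{MW}, boundary data are measured through an extension to an open neighbourhood $\mathcal U$ of $\Gamma$, and we denote the extension by the same letter. Since the constant $\omega$ refers to $\mathcal U$, this neighbourhood is fixed and counted as part of $\Gp$.

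A \emph{weak solution} of \eqref{maxwell} is a field $\bu\in H(\curl,\Omega)$ with $\bu_T\in L^2(\Gamma)$ such that
\begin{equation}\label{weak}
(\mu^{-1}\curl\bu,\curl\bv)_\Omega-k^2(\eps\bu,\bv)_\Omega-ik(\zeta\bu_T,\bv_T)_\Gamma=(\bff,\bv)_\Omega+(\bg,\bv_T)_\Gamma
\end{equation}
for all $\bv$ in the same space. We can now state the interior result and the global result of \cite{MW}.

\begin{theorem}\label{thm1}
Let $\Omega_2\subset\subset\Omega$ be bounded Lipschitz domains, let $\mu^{-1},\eps\in\An(\Omega)$ be coercive, and let $k\in\Co\setminus\{0\}$. Suppose that $\bu\in H(\curl,\Omega)$ satisfies the first equation of \eqref{maxwell} in the sense of distributions, where $\bff\in\An(\Omega,\omega_\bff,M,k)$ and $\dv\bff\in\An(\Omega,\omega_{\dv\bff},M,k)$. Then, for all $\ell\in\mathbb N_0$,
\[
\|\bu\|_{H^\ell(\Omega_2)}\le\Big(\|\bu\|_\Omega+|k|^{-1}\|\curl\bu\|_\Omega+|k|^{-2}\omega_\bff+|k|^{-3}\omega_{\dv\bff}\Big)L^\ell(\ell+|k|)^\ell,
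\]
where $L$ depends only on $\Omega$, $\Omega_2$, $\mu^{-1}$, $\eps$ and $M$. In particular, $\bu$ is analytic in $\Omega_2$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\Gp$ be an analytic partition and let $\mu^{-1},\eps\in\An(\Omega^\circ)$ be coercive. Let $\zeta$ be analytic and coercive on $\Gamma$ with $(\zeta\bv)_T=\zeta\bv_T$ for all $\bv$. Let $k\in\Co\setminus\{0\}$, and suppose that $\bff\in H(\dv,\Omega)$ and the tangent field $\bg$ satisfy
\[
\bff\in\An(\Omega^\circ,\omega_\bff,M,k),\qquad\dv\bff\in\An(\Omega^\circ,\omega_{\dv\bff},M,k),\qquad\bg\in\An(\mathcal U,\omega_\bg,M,k).
\]
Then every weak solution $\bu$ of \eqref{maxwell} satisfies, for all $\ell\in\mathbb N_0$,
\[
\|\bu\|_{H^\ell(\Omega^\circ)}\le\Big(\|\bu\|_\Omega+|k|^{-1}\|\curl\bu\|_\Omega+|k|^{-2}\omega_\bff+|k|^{-3}\omega_{\dv\bff}+|k|^{-3/2}\omega_\bg\Big)L^\ell(\ell+|k|)^\ell,
\]
where $L$ depends only on $\Gp$, $\mu^{-1}$, $\eps$, $\zeta$ and $M$. In particular, $\bu$ is analytic up to the boundary of each subdomain.
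\end{theorem}

\begin{remark}
The proof gives slightly more than \cite{MW}. The domain and the surfaces need not be simply connected, and $|k|^{-3/2}\omega_\bg$ may be replaced by the smaller quantity $|k|^{-1}(1+|k|)^{-1}\omega_\bg$; see \eqref{final}.
\end{remark}

\section{Analytic regularity on cubes and half-cubes}\label{sec:model}

Let $\Cu_R:=(-R,R)^3$. Throughout, $Q_R$ is either $\Cu_R$ or $\Cu_R\cap\{y_3<0\}$, and $\Sigma_R:=\Cu_R\cap\partial Q_R$. In the first case $\Sigma_R$ is empty, and all conditions on it are void. In this section $\|\cdot\|:=\|\cdot\|_{Q_R}$. We write $H^1_c$ for the space of all $W\in H^1(Q_R;\Co^m)$ that vanish outside a compact subset of $\Cu_R$.

\begin{definition}\label{def:model}
A \emph{model system} is a boundary value problem
\begin{equation}\label{model}
PV:=\sum_{s=1}^3A_s\partial_sV=(B_0+kB_1)V+F\quad\text{in }Q_R,\qquad\Pi V=\Pi G\quad\text{on }\Sigma_R
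\end{equation}
with the following properties. The coefficients are $p\times m$ matrices, $p\ge m$, which are analytic near $\overline{Q_R}$ and independent of $k$, and $A_3=\binom{I}{0}$. The map $\Pi$ selects the first $q$ components of a vector, for some $q\le m$. Finally, there is a constant $C$ with
\begin{equation}\label{apriori}
\|\nabla W\|\le C\|PW\|\qquad\text{for all }W\in H^1_c\text{ with }\Pi W=0\text{ on }\Sigma_R .
\end{equation}
\end{definition}

The boundary condition makes sense as soon as $V$ and $PV$ are square integrable. Indeed, the first $m$ rows of the identity
\begin{equation}\label{normal}
A_3\partial_3=P-A_1\partial_1-A_2\partial_2
\end{equation}
then show that $V\in H^1((-R,0);H^{-1}(\Sigma_R))$. So $V(\cdot,y_3)$ has a limit in $H^{-1}(\Sigma_R)$ as $y_3\to0$. This trace commutes with smooth multipliers and with differentiation and mollification in $y':=(y_1,y_2)$. It is also the boundary value that appears when one integrates by parts against a function in $C_0^\infty(\Cu_R)$.

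Since $A_3$ is constant, the Leibniz rule applied to \eqref{model} gives, for every multiindex $\beta$,
\begin{equation}\label{leibniz}
P\partial^\beta V=\partial^\beta F+\sum_{\gamma\le\beta}\binom\beta\gamma\partial^\gamma(B_0+kB_1)\,\partial^{\beta-\gamma}V-\sum_{t=1}^2\sum_{0\ne\gamma\le\beta}\binom\beta\gamma\partial^\gamma A_t\,\partial^{\beta-\gamma+e_t}V .
\end{equation}

\subsection{Smoothness}

We begin with the classical mollifier argument of Friedrichs \cite{Friedrichs}. The subscript ``loc'' means that the product with any element of $C_0^\infty(\Cu_R)$ lies in the indicated space over $Q_R$.

\begin{lemma}\label{lem:smooth}
Let $V\in L^2(Q_R)$ solve a model system, and let $F,G\in H^\ell(Q_R)$ for all $\ell$. Then all derivatives of $V$ belong to $L^2_{\rm loc}$.
\end{lemma}

\begin{proof}
Subtracting $G$ from $V$, we may assume $G=0$. We claim that
\begin{equation}\label{gain}
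W\in L^2_{\rm loc},\quad PW\in L^2_{\rm loc},\quad\Pi W=0\text{ on }\Sigma_R\qquad\Longrightarrow\qquad W\in H^1_{\rm loc}.
\end{equation}
The hypotheses are preserved under multiplication by a cutoff function, so let $W$ vanish outside a compact subset of $\Cu_R$. Let $J_\delta$ be a standard mollifier in $y'$. For small $\delta$, \eqref{normal} shows that $J_\delta W\in H^1_c$, and $\Pi J_\delta W=0$ on $\Sigma_R$. The operator $J_\delta$ commutes with $A_3\partial_3$. Its commutators with $A_1\partial_1$ and $A_2\partial_2$ are integral operators in $y'$ whose kernels are $O(\delta^{-2})$ and supported in $|y'-z'|\le\delta$. They are therefore bounded on $L^2$, uniformly in $\delta$. Now \eqref{apriori} gives $\|\nabla J_\delta W\|\le C(\|PW\|+\|W\|)$, and \eqref{gain} follows as $\delta\to0$.

Suppose that all derivatives of $V$ in $y'$ of order at most $j$ are in $L^2_{\rm loc}$. By \eqref{leibniz}, we may apply \eqref{gain} to each of them, so the same holds for $j+1$. Hence $\partial^\alpha V\in L^2_{\rm loc}$ whenever $\alpha_3=0$. Induction on $\alpha_3$, using \eqref{normal} and \eqref{leibniz}, gives the remaining derivatives.
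\end{proof}

\subsection{Estimates on derivatives}

For $M>0$ and an integer $N\ge1$ we set
\[
|v|_{D,M,N}:=\max_{|\alpha|\le N}\,(MN)^{-|\alpha|}\|\partial^\alpha v\|_D .
\]
The next result is the core of the paper.

\begin{proposition}\label{prop:main}
For every model system and every $M>0$ there is a constant $L$ with the following property. For all $k\in\Co$, all integers $N\ge1+|k|$ and all $V,F,G$ as in Lemma~\ref{lem:smooth},
\[
|V|_{Q_{R/2},L,N}\le\|V\|+a,\qquad\text{where}\quad a:=N^{-1}\big(|F|_{Q_R,M,N}+|G|_{Q_R,M,N}\big).
\]
\end{proposition}

\begin{proof}
Fix $\chi\in C_0^\infty(\Cu_R)$ with $0\le\chi\le1$ and $\chi=1$ on $\Cu_{R/2}$. Choose $K\ge\max\{1,M\}$ such that $|\nabla\chi|\le K$ and such that every coefficient $A$ of \eqref{model} satisfies $|\partial^\gamma A|\le K^{|\gamma|+1}\gamma!$ on $Q_R$ for all $\gamma$. Let $\lambda\ge8K$ be a parameter. The constants $C$ below depend only on the system, $\chi$ and $K$. Put
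\[
b_\alpha:=\|\chi^{|\alpha|}\partial^\alpha V\|,\qquad w_\alpha:=(|\alpha|+1)(\lambda N)^{|\alpha|}\lambda^{\alpha_3},\qquad S:=\max_{|\alpha|\le N}\frac{b_\alpha}{w_\alpha}.
\]
By Lemma~\ref{lem:smooth}, $S$ is finite. It suffices to show that $S\le\max\{\|V\|,a\}$ for a suitable $\lambda$, since the assertion then holds with $L:=2\lambda^2$.

We may assume $S>0$. From now on, $\alpha$ is a multiindex at which the maximum is attained, and $j:=|\alpha|$. If $j=0$, then $S=\|V\|$. If $j\ge1$, we show that
\begin{equation}\label{goal}
b_\alpha\le C\lambda^{-1}(S+a)\,w_\alpha .
\end{equation}
Since $b_\alpha=Sw_\alpha$, the choice $\lambda:=\max\{8K,2C\}$ then gives $S\le a$. Write $\alpha=\beta+e_s$, where we take $s=3$ if $\alpha_3>0$.

\medskip
\noindent{\bf Step 1: The differentiated equation.} As $\binom\beta\gamma\le N^{|\gamma|}/\gamma!$, every coefficient satisfies $\binom\beta\gamma|\partial^\gamma A|\le K(KN)^{|\gamma|}$. For $\gamma\le\beta$ and $t=1,2$ we have
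\[
w_{\beta-\gamma}\le(\lambda N)^{-|\gamma|-1}w_\alpha,\qquad w_{\beta-\gamma+e_t}\le(\lambda N)^{-|\gamma|}w_\alpha .
\]
Multiply \eqref{leibniz} by $\chi^j$. All derivatives of $V$ on the right have order less than $j$, and $1+|k|\le N$. Summing the geometric series, we get
\begin{equation}\label{Pest}
\begin{split}
\|\chi^jP\partial^\beta V\|&\le Na(MN)^{j-1}+KSw_\alpha\bigg[\frac1\lambda\sum_{\gamma}\Big(\frac K\lambda\Big)^{|\gamma|}+2\sum_{\gamma\ne0}\Big(\frac K\lambda\Big)^{|\gamma|}\bigg]\\
&\le C\lambda^{-1}(S+a)\,w_\alpha .
\end{split}
\end{equation}

\medskip
\noindent{\bf Step 2: The case $\alpha_3>0$.} By \eqref{normal},
\[
b_\alpha\le\|\chi^jP\partial^\beta V\|+K(b_{\beta+e_1}+b_{\beta+e_2}).
\]
Here $w_{\beta+e_1}=w_{\beta+e_2}=w_\alpha/\lambda$, so \eqref{goal} follows from \eqref{Pest}.

\medskip
\noindent{\bf Step 3: If $\alpha_3=0$, then $N\le j^3$.} This is clear for $j=N$, so let $j<N$. Since $s\ne3$, integration by parts in $y_s$ produces no boundary term, and
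\[
b_\alpha^2=-\int_{Q_R}\partial^\beta V\cdot\partial_s\big(\chi^{2j}\,\overline{\partial^\alpha V}\big)\le b_\beta\big(b_{\alpha+e_s}+2Kj\,b_\alpha\big).
\]
By the maximality of $\alpha$, this implies $w_\alpha^2\le w_\beta(w_{\alpha+e_s}+2Kj\,w_\alpha)$, that is,
\[
(j+1)^2\le j(j+2)+\frac{2Kj^2(j+1)}{\lambda N}.
\]
Hence $\lambda N\le2Kj^2(j+1)\le4Kj^3$, and so $N\le j^3$.

\medskip
\noindent{\bf Step 4: The case $\alpha_3=0$.} The field $W:=\chi^j\partial^\beta(V-G)$ lies in $H^1_c$, and $\Pi W=0$ on $\Sigma_R$ because $\beta_3=0$. Applying \eqref{apriori} to $W$ and using the product rule on both sides, we obtain
\[
b_\alpha\le C\big(\|\chi^jP\partial^\beta V\|+j\,b_\beta+j\|\partial^\beta G\|+\|\nabla\partial^\beta G\|\big).
\]
The first term is bounded in \eqref{Pest}. The second satisfies $j\,b_\beta\le NSw_\beta\le\lambda^{-1}Sw_\alpha$. By Step~3 we have $N\le j^3\le8^j$, so the last two terms add up to at most
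\[
4Na(MN)^j\le4\Big(\frac{8K}\lambda\Big)^ja\,w_\alpha\le\frac{32K}\lambda\,a\,w_\alpha .
\]
This proves \eqref{goal} in the remaining case.
\end{proof}

\section{Vector fields on half-spaces}\label{sec:half}

To verify \eqref{apriori} for Maxwell's equations, we study the operator
\[
\Mx(\bE,\bH):=(\curl\bE,\ \curl\bH,\ \dv\eps\bE,\ \dv\mu\bH)
\]
with constant coefficients on the half-spaces $\R^3_\pm:=\{\pm x_3>0\}$. We first note that every coercive matrix $\nu$ satisfies
\begin{equation}\label{symbol}
|\xi|\,|z|\le C\big(|\xi\times z|+|\xi\cdot\nu z|\big)\qquad\text{for all }\xi\in\R^3,\ z\in\Co^3 .
\end{equation}
Indeed, if $\xi\ne0$ and the right-hand side vanishes, then $z=\sigma\xi$ with $\sigma\,\xi\cdot\nu\xi=0$, and so $z=0$. Homogeneity and compactness give \eqref{symbol}.

\begin{lemma}\label{lem:half}
Let $\eps,\mu$ be coercive tensor fields on $\R^3_-\cup\R^3_+$ that are constant on each half-space, and let $\zeta$ be a coercive matrix. Let $\bE,\bH$ be fields on $D$ with bounded support that are smooth up to the boundary of each half-space in $D$. Suppose that either
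\begin{itemize}
\item[(a)] $D=\R^3_-$, and the first two components of $\bH\times e_3-i\zeta\bE_T$ vanish on $\{x_3=0\}$, or
\item[(b)] $D=\R^3_-\cup\R^3_+$, and $\bE_T$, $\bH_T$, $(\eps\bE)_3$, $(\mu\bH)_3$ do not jump across $\{x_3=0\}$.
\end{itemize}
Then $\|\nabla\bE\|_D+\|\nabla\bH\|_D\le C\|\Mx(\bE,\bH)\|_D$, where $C$ depends only on $\eps$, $\mu$ and $\zeta$.
\end{lemma}

\begin{proof}
Put $X:=\|\Mx(\bE,\bH)\|_D$. A hat denotes the unitary Fourier transform in $(x_1,x_2)$, with dual variable $\xi=(\xi_1,\xi_2,0)$. For smooth $\phi$ with bounded support in $\overline{\R^3_-}$ we have
\begin{equation}\label{trace}
|\widehat\phi(\xi,0)|^2=2\operatorname{Re}\int_{-\infty}^0\partial_3\widehat\phi\cdot\overline{\widehat\phi}\,dx_3,\qquad\text{hence}\qquad[\phi]^2:=\int_{\R^2}|\xi|\,|\widehat\phi(\xi,0)|^2\,d\xi\le\|\nabla\phi\|_{\R^3_-}^2 .
\end{equation}

\noindent{\bf Step 1: Reduction to the tangential trace.} Let $(\bv,\nu)$ be $(\bE,\eps)$ or $(\bH,\mu)$. Since $\curl\bv=\sum_se_s\times\partial_s\bv$ and $\dv\nu\bv=\sum_se_s\cdot\nu\partial_s\bv$, the inequality \eqref{symbol} for the vectors $e_3$ and $\partial_3\bv$ gives
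\begin{equation}\label{d3}
\|\partial_3\bv\|_D\le C\big(X+\|\partial_1\bv\|_D+\|\partial_2\bv\|_D\big).
\end{equation}
For $t=1,2$, two integrations by parts show that
\[
\int_{\R^3_\pm}\nu\partial_t\bv\cdot\nabla\overline{v_t}=\int_{\R^3_\pm}(\dv\nu\bv)\,\partial_t\overline{v_t}\mp\int_{\{x_3=0\}}\partial_t(\nu\bv)_3\,\overline{v_t}.
\]
In case (b) the two boundary terms cancel, and we set $\tau:=0$. In case (a) we set $\tau:=[\bv_T]$. By Plancherel's theorem and \eqref{trace}, the boundary term is then at most $[(\nu\bv)_3]\,\tau\le C\|\nabla\bv\|_D\,\tau$ in modulus. In both cases, coercivity and the identity $\partial_t\bv=\nabla v_t+(\curl\bv)\times e_t$ yield
\[
\|\partial_t\bv\|_D^2\le C|(\nu\partial_t\bv,\partial_t\bv)_D|\le C\|\nabla\bv\|_D\,(X+\tau).
\]
With \eqref{d3} and Young's inequality we arrive at $\|\nabla\bv\|_D\le C(X+\tau)$. This settles case (b).

\medskip
\noindent{\bf Step 2: The impedance condition.} In case (a) we have $[\bH_T]\le C[\bE_T]$, so it remains to show $[\bE_T]\le CX$. Let $\mathbf c:=\curl\bE$ and $\mathbf d:=\curl\bH$. At $x_3=0$,
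\[
|\xi\times\widehat\bE_T|=|\widehat c_3|\qquad\text{and}\qquad|\xi\cdot\zeta\widehat\bE_T|=|\xi\cdot(\widehat\bH\times e_3)|=|\widehat d_3| .
\]
Since $\dv\mathbf c=0$, we have $|\partial_3\widehat c_3|\le|\xi||\widehat{\mathbf c}|$, and likewise for $\mathbf d$. Thus \eqref{symbol} and the identity in \eqref{trace} give
\[
|\xi|^2|\widehat\bE_T(\xi,0)|^2\le C\big(|\widehat c_3(\xi,0)|^2+|\widehat d_3(\xi,0)|^2\big)\le C|\xi|\int_{-\infty}^0\big(|\widehat{\mathbf c}|^2+|\widehat{\mathbf d}|^2\big)\,dx_3 .
\]
Dividing by $|\xi|$ and integrating over $\xi$ finishes the proof.
\end{proof}

\section{Flattening the boundary and the interfaces}\label{sec:flat}

\subsection{Analytic changes of variables}

The following lemma is a version of a well-known invariance property; compare \cite[Sec.~4.3]{Melenk}.

\begin{lemma}\label{lem:change}
Let $D\subseteq\R^3$ be bounded and open. Let $\Psi$ be an analytic diffeomorphism and $T$ an analytic matrix field, both defined near $\overline D$. For every $M>0$ there are $C,M'$ such that, for all $N\ge1$ and all smooth $v$ on $\Psi(D)$,
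\[
|T\,(v\circ\Psi)|_{D,M',N}\le C\,|v|_{\Psi(D),M,N}.
\]
\end{lemma}

\begin{proof}
There are $r_0,K>0$ such that, for every $y\in D$, the maps $T$ and $\Psi$ are holomorphic near the polydisc $|z-y|_\infty\le r_0$ and satisfy $|T(z)|\le K$ and $|\Psi(z)-\Psi(y)|_\infty\le K|z-y|_\infty$ on it. The bound for $\alpha=0$ is clear, so let $1\le j:=|\alpha|\le N$. The derivative $\partial^\alpha(T\,(v\circ\Psi))(y)$ does not change if $v$ is replaced by its Taylor polynomial of degree $j$ at $\Psi(y)$. Cauchy's inequality on the polydisc of radius $r:=r_0j/N$ therefore gives
\[
|\partial^\alpha(T\,(v\circ\Psi))(y)|\le K\,\frac{j^j}{r^j}\sum_{|\gamma|\le j}\frac{(Kr)^{|\gamma|}}{\gamma!}\,|(\partial^\gamma v)(\Psi(y))| .
\]
The $L^2(D)$-norm of the right-hand side is at most $C(N/r_0)^je^{3KMr_0j}|v|_{\Psi(D),M,N}$. So we can take $M':=e^{3KMr_0}/r_0$.
\end{proof}

\subsection{Maxwell's equations as a model system}

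Let $\bu$ be as in Theorem~\ref{thm2}, and put $\bE:=\bu$, $\bH:=k^{-1}\mu^{-1}\curl\bu$ and $\bU:=(\bE,\bH)$. The definition of $\bH$, the first equation of \eqref{maxwell}, and the divergences of these two relations give
\begin{equation}\label{first}
\Mx\bU=k\,(\mu\bH,\eps\bE,0,0)+\bF,\qquad\bF:=(0,\ k^{-1}\bff,\ -k^{-2}\dv\bff,\ 0),
\end{equation}
in the sense of distributions on all of $\Omega$.

Fix $x_0\in\overline\Omega$ and translate it to the origin. If $x_0$ lies on $\Gamma$ or on an interface, we also rotate the coordinates so that this surface is locally a graph $x_3=\varphi(x')$, with $\varphi$ analytic, $\varphi(0)=0$ and $\nabla\varphi(0)=0$. In the case of $\Gamma$, we let $\Omega$ lie below the graph. Set $\Phi_\pm(y):=(y',\varphi(y')\pm y_3)$. For small $R$, we define the pull-back $\widetilde v$ of a field $v$ to $Q_R$ componentwise as follows.
\begin{itemize}
\item If $x_0\in\Omega^\circ$, then $Q_R$ is the cube and $\widetilde v:=v$.
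\item If $x_0\in\Gamma$, then $Q_R$ is the half-cube and $\widetilde v:=v\circ\Phi_+$.
\item If $x_0$ lies on an interface, then $Q_R$ is the half-cube and $\widetilde v:=(v\circ\Phi_+,v\circ\Phi_-)$.
\end{itemize}
In the second case we require $\Phi_+(\overline{Q_R})\subseteq\mathcal U$ and set $G:=k^{-1}(\widetilde g_1,\widetilde g_2,0,0,0,0)$. In the other two cases, $G:=0$.

\begin{lemma}\label{lem:reduce}
There are $R>0$, a model system on $Q_R$, and invertible analytic matrix fields $T,Y$ near $\overline{Q_R}$ such that $V:=T\widetilde\bU$ solves \eqref{model} with the data $F:=Y\widetilde\bF$ and $G$. The radius, the system, $T$ and $Y$ depend only on $x_0$, $\Gp$, $\mu^{-1}$, $\eps$ and $\zeta$.
\end{lemma}

\begin{proof}
We shrink $R$ whenever necessary.

\medskip
\noindent{\bf Step 1: The equation.} By the chain rule, \eqref{first} becomes
\[
\sum_{s=1}^3\widetilde A_s\partial_s\widetilde\bU=(\widetilde B_0+k\widetilde B_1)\widetilde\bU+\widetilde\bF\quad\text{in }Q_R,
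\]
with coefficients that are analytic near $0$ and independent of $k$. As $D\Phi_+(0)=I$, the frozen operator $\sum_s\widetilde A_s(0)\partial_s$ is $\Mx$ with the constant tensors $\eps(x_0)$ and $\mu(x_0)$. At an interface it consists of two such operators, formed with the one-sided limits of $\eps$ and $\mu$, the second one written in the reflected variable $(y',-y_3)$. By \eqref{symbol} with $\xi=e_3$, the matrix $\widetilde A_3(0)$ is injective. So $\widetilde A_3$ has an analytic left inverse, and $\widetilde\bU$ has a trace on $\Sigma_R$ as explained after Definition~\ref{def:model}. Green's formulas against smooth test fields hold with this trace.

\medskip
\noindent{\bf Step 2: The boundary conditions.} If $x_0\in\Gamma$, Green's formula turns \eqref{weak} into
\[
\bH\times\bn-i\zeta\bE_T=k^{-1}\bg .
\]
We keep the first two components of this condition and set $q:=2$.

Now let $x_0$ lie on an interface with upward unit normal $\bn$. Since $\Mx\bU\in L^2(\Omega)$, Green's formulas show that the jumps of $\bE\times\bn$, $\bH\times\bn$, $\eps\bE\cdot\bn$ and $\mu\bH\cdot\bn$ vanish. We keep the two scalar conditions and the first two components of each vector condition, and set $q:=6$.

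In both cases the conditions read $Z\widetilde\bU=\Pi G$ on $\Sigma_R$, where $Z=Z(y')$ is an analytic matrix with $q$ rows that is independent of $k$. As $\bn(x_0)=e_3$, the kernel of $Z(0)$ is described by the conditions in Lemma~\ref{lem:half}(a) or (b), respectively. Moreover, $Z(0)$ has rank $q$. On $\Gamma$ this is due to the term $\bH\times e_3$. At an interface it holds because $\eps_{33}$ and $\mu_{33}$ do not vanish, by coercivity.

\medskip
\noindent{\bf Step 3: Normalization.} Append constant rows to $Z$ to obtain a square matrix $T$ that is invertible at $0$, and hence near $0$. If $x_0\in\Omega^\circ$, let $q:=0$ and $T:=I$. Then $V=T\widetilde\bU$ satisfies $\Pi V=\Pi G$ on $\Sigma_R$. In the same way, append constant columns to $\widetilde A_3T^{-1}$ to obtain an invertible matrix, and let $Y$ be its inverse. Multiplying the equation by $Y$ gives \eqref{model} with $A_s:=Y\widetilde A_sT^{-1}$, and $A_3=\binom I0$. The terms containing derivatives of $T^{-1}$ become part of $B_0$.

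\medskip
\noindent{\bf Step 4: The a priori estimate.} Let $P_0:=\sum_sA_s(0)\partial_s$, and let $W\in H^1_c$ be smooth on $\overline{Q_R}$ with $\Pi W=0$ on $\Sigma_R$. Extend $T(0)^{-1}W$ by zero and, at an interface, reflect its last six components to $\R^3_+$. Since $Z(0)T(0)^{-1}=\Pi$, Lemma~\ref{lem:half} applies to the resulting field; at an interior point we use case (b) with the same tensors on both sides. Hence $\|\nabla W\|_{Q_R}\le C_0\|P_0W\|_{Q_R}$, with $C_0$ independent of $R$. By density, applied to each component, this holds for all $W\in H^1_c$ with $\Pi W=0$ on $\Sigma_R$. Finally, $\|(P-P_0)W\|_{Q_R}\le CR\|\nabla W\|_{Q_R}$, which gives \eqref{apriori} for small $R$.
\end{proof}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
There is nothing to prove for $\ell=0$. For $\ell\ge1$ let
\[
N:=\ell+\lceil|k|\rceil,\qquad\omega:=|k|^{-1}\omega_\bff+|k|^{-2}\omega_{\dv\bff}+|k|^{-1}\omega_\bg .
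\]
Then $1+|k|\le N\le2(\ell+|k|)$. All constants below are independent of $k$, $\ell$, $\bu$, $\bff$ and $\bg$. Since $|\alpha|+|k|\le2N$ for $|\alpha|\le N$, the assumptions on the data give
\[
|\bF|_{\Omega^\circ,2M,N}+|k^{-1}\bg|_{\mathcal U,2M,N}\le\omega .
\]

Fix $x_0\in\overline\Omega$ and take $V,F,G$ from Lemma~\ref{lem:reduce}. The data $F$ and $G$ lie in every Sobolev space over $Q_R$, and Lemma~\ref{lem:change} gives $|F|_{Q_R,M',N}+|G|_{Q_R,M',N}\le C\omega$ for some $M'$. By Lemma~\ref{lem:smooth} and Proposition~\ref{prop:main}, the field $V$ is smooth and
\[
|V|_{Q_{R/2},L_1,N}\le C\big(\|\bU\|_\Omega+\omega/N\big).
\]
We transform back by Lemma~\ref{lem:change}. This gives the same bound for $|\bU|_{O\cap\Omega^\circ,L_2,N}$, where $O$ is the neighbourhood $\Phi_+(\Cu_{R/2})$ of $x_0$, or $\Cu_{R/2}$ if $x_0\in\Omega^\circ$. Finitely many such neighbourhoods cover $\overline\Omega$. As there are at most $4^\ell$ multiindices with $|\alpha|\le\ell$, we conclude that
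\begin{equation}\label{final}
\|\bU\|_{H^\ell(\Omega^\circ)}\le C\Big(\|\bu\|_\Omega+|k|^{-1}\|\curl\bu\|_\Omega+\frac{\omega}{1+|k|}\Big)L_3^\ell(\ell+|k|)^\ell ,
\end{equation}
with $C,L_3\ge1$ depending only on $\Gp$, $\mu^{-1}$, $\eps$, $\zeta$ and $M$. Since $1+|k|\ge\max\{|k|,|k|^{1/2}\}$, we have
\[
\frac\omega{1+|k|}\le|k|^{-2}\omega_\bff+|k|^{-3}\omega_{\dv\bff}+|k|^{-3/2}\omega_\bg\qquad\text{for every }k\ne0 .
\]
The estimate follows with $L:=CL_3$. Analyticity up to the boundary of each subdomain then follows from the Sobolev embedding theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
At interior points, Lemma~\ref{lem:reduce} uses only the equation \eqref{first}, and $G=0$. So the preceding proof applies with $\omega_\bg:=0$ and with a finite cover of $\overline{\Omega_2}$ by cubes contained in $\Omega$.
\end{proof}

\end{document}
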